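\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dK}{d_{\mathrm{Kad}}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\dL}{d_{\mathrm{Lip}}}
\newcommand{\dN}{d_{\mathrm{net}}}

\begin{document}

\title{Best constants in perturbations of the Banach--Stone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two compact Hausdorff spaces $K$ and $L$ are homeomorphic whenever
the Kadets distance between $C(K)$ and $C(L)$ is less than $1/2$, and that this
constant is optimal. This contains the Amir--Cambern theorem for compact spaces
and gives the sharp form, for the Kadets distance, of a theorem of Dutrieux and
Kalton. For the Gromov--Hausdorff distance we raise their constant from $1/16$ to
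$1/4$. We also compute the net, Lipschitz and Kadets distances from $c_0$ to
every separable infinite-dimensional $C(K)$-space. In particular, the net
distance between $c$ and $c_0$ is $3$.
\end{abstract}

\maketitle

\section{Introduction}

By the Banach--Stone theorem, a compact Hausdorff space $K$ is determined by the
isometry class of $C(K)$. Amir \cite{Amir} and Cambern \cite{Cambern67} proved
that $K$ and $L$ are homeomorphic as soon as the Banach--Mazur distance
$\dBM(C(K),C(L))$ is less than $2$, and Cohen \cite{Cohen75} showed that $2$
cannot be increased. The same question arises for any other way of measuring how
far two Banach spaces are from being isometric. The Lipschitz distance $\dL$ is
the infimum of the distortions of bi-Lipschitz bijections between the spaces.
The net distance $\dN$ is the corresponding infimum for bijections between nets,
so that $\dN\le\dL\le\dBM$. For $\dL$, Jarosz \cite{Jarosz} found an admissible
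constant very close to $1$. For $\dN$, Dutrieux and Kalton \cite{DK} obtained
$17/16$ and G\'orak \cite{Gorak} obtained $6/5$. Galego and Porto da Silva
\cite{GP} then reached the optimal value $2$ for coarse bi-Lipschitz bijections.

Dutrieux and Kalton also considered two distances which compare unit balls (see
\cite{KO}). The Kadets distance $\dK(X,Y)$ is the infimum of the Hausdorff
distances between $B_X$ and $B_Y$ over all linear isometric embeddings of $X$
and $Y$ into a common Banach space. The distance $\dGH(X,Y)\le\dK(X,Y)$ is the
Gromov--Hausdorff distance between $B_X$ and $B_Y$. They proved that $K$ and $L$
are homeomorphic if $\dGH(C(K),C(L))<1/16$, so the same conclusion holds when the
Kadets distance is small. As far as we know, the best constant has not been
determined for either distance.

Our main result, Theorem \ref{main}, is that the best constant for the Kadets
distance is $1/2$. Since $\dK\le1-1/\dBM$, it includes the Amir--Cambern theorem
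for compact spaces. The difficulty is that we are given no operator between
$C(K)$ and $C(L)$. We only obtain isomorphisms between the spaces of measures,
and these are neither canonical nor weak$^*$ continuous. However, they form a
convex family, and this forces them all to induce the same bijection between $K$
and $L$. Continuity of the bijection then follows. For the Gromov--Hausdorff
distance a different argument replaces $1/16$ by $1/4$ (Theorem \ref{GH}). Here
we fall short of the best constant, which we only place between $1/4$ and $1/2$.

For countable compacta the linear constants are larger. Cambern \cite{Cambern68}
proved that $\dBM(c,c_0)=3$, Gordon \cite{Gordon} proved that countable compacta
are homeomorphic when $\dBM(C(K),C(L))<3$, and Candido and Galego \cite{CG}
proved that $\dBM(c_0,C([1,\omega^nk]))=2n+1$. G\'orak \cite[Problem 4.2]{Gorak}
singled out countable compacta, and the convergent sequence in particular, as
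test cases for the nonlinear theory. It is known that $c_0$ is not uniformly
homeomorphic to $C(K)$ when $K$ has infinite height \cite{JLS}, but the exact
nonlinear distances in finite height do not seem to have been computed. We show
that the net distance from $c_0$ to $C([1,\omega^nk])$ is exactly $2n+1$, and
that the Kadets distance is exactly $2n/(2n+1)$.

The last section extends Gordon's theorem, with optimal constants, to the
Lipschitz and Kadets distances when one of the compacta has finitely many limit
points.

All topological spaces are Hausdorff, and all Banach spaces are real unless we
say otherwise. We write $K^{(n)}$ for the $n$th derived set of $K$, and
$K'=K^{(1)}$.

\section{The Kadets distance}

In this section the scalars may be real or complex. We identify $C(K)^*$ with the
space $M(K)$ of Radon measures. If $X$ and $Y$ are closed subspaces of a Banach
space $Z$, let $\Lambda(X,Y)$ be the Hausdorff distance between $B_X$ and $B_Y$.
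If $\Lambda(X,Y)\le\eta$, then
\begin{equation}\label{gap}
\big|\,\|z^*|_X\|-\|z^*|_Y\|\,\big|\le\eta\|z^*\|\qquad z^*\in Z^*.
\end{equation}

\begin{Lem}\label{BM}
For isomorphic Banach spaces, $\dK(X,Y)\le1-1/\dBM(X,Y)$.
\end{Lem}

\begin{proof}
Let $T:X\to Y$ be an isomorphism with $\|T\|\le1$ and $\|T^{-1}\|\le D$, where
$D>1$. Give $X\oplus Y$ the norm
$$\|(x,y)\|=\max\big(\|Tx+y\|,\ \|x+D^{-1}T^{-1}y\|\big).$$
It restricts to the original norms on $X$ and on $Y$. If $x\in B_X$, then
$Tx\in B_Y$ and $\|(x,-Tx)\|\le1-1/D$. If $y\in B_Y$, then $x=D^{-1}T^{-1}y$
belongs to $B_X$ and $\|(x,-y)\|\le1-1/D$.
\end{proof}

The next lemma is a form of the Amir--Cambern argument which makes no use of
weak$^*$ continuity; compare the second-dual method of Cohen \cite{Cohen76}.

\begin{Lem}\label{atoms}
Let $K$ and $L$ be compact, let $r>1/2$, and let $A$ be a linear map of $M(K)$
onto $M(L)$ such that $r\|\nu\|\le\|A\nu\|\le\|\nu\|$ for all $\nu$. Then there is
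a bijection $\phi:K\to L$ such that
$$|A\delta_t(\{\phi(t)\})|\ge r\qquad t\in K.$$
\end{Lem}

\begin{proof}
Fix $s\in L$ and put $\theta(\nu)=A\nu(\{s\})$. Since
$\theta(A^{-1}\delta_s)=1$, we have $\|\theta\|\ge r$.

We claim that there are no mutually singular measures $\nu_1,\nu_2$ of norm one
with $|\theta(\nu_i)|>1/2$ for $i=1,2$. Otherwise we may assume that
$c_i=\theta(\nu_i)>1/2$, and write $A\nu_i=c_i\delta_s+\rho_i$ with
$\|\rho_i\|<1/2$. The measure $\nu=c_2\nu_1-c_1\nu_2$ has norm $c_1+c_2$, whereas
$$\|A\nu\|=\|c_2\rho_1-c_1\rho_2\|<\tfrac12(c_1+c_2).$$
This is impossible, and the claim follows.

Choose $\nu$ of norm one with $|\theta(\nu)|>1/2$. On $L_1(|\nu|)$ the functional
$\theta$ is given by a bounded function $g$, and $H=\{|g|>1/2\}$ has positive
$|\nu|$-measure. Every subset of $H$ of positive measure carries a measure of norm
one on which $|\theta|>1/2$. By the claim, $H$ is an atom of $|\nu|$. As $|\nu|$
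is a Radon measure, its restriction to $H$ is concentrated at one point, which we
call $\psi(s)$. Thus $|\theta(\delta_{\psi(s)})|>1/2$. A second use of the claim
gives
\begin{equation}\label{off}
|A\nu(\{s\})|\le\tfrac12\|\nu\|\qquad\text{whenever }\nu(\{\psi(s)\})=0 .
\end{equation}
Since $\|\theta\|\ge r$, it follows that
\begin{equation}\label{on}
|A\delta_{\psi(s)}(\{s\})|\ge r .
\end{equation}
The map $\psi:L\to K$ is injective, because $\|A\delta_t\|\le1<2r$.

To see that $\psi$ is onto, fix $t\in K$. The operator $rA^{-1}$ satisfies the
same hypotheses as $A$. So \eqref{off} and \eqref{on}, applied to it, provide
$s\in L$ such that $|A^{-1}\delta_s(\{t\})|\ge1$ and
$$|A^{-1}\mu(\{t\})|\le\frac{\|\mu\|}{2r}\qquad\text{whenever }\mu(\{s\})=0 .$$
Write $A\delta_{\psi(s)}=c\delta_s+\rho$, where $\rho(\{s\})=0$. Then $|c|\ge r$
and $\|\rho\|\le1-r$. Applying $A^{-1}$ and evaluating at $\{t\}$, we get
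$$\delta_{\psi(s)}(\{t\})\ge r-\frac{1-r}{2r}>0 .$$
Hence $\psi(s)=t$, and we can take $\phi=\psi^{-1}$.
\end{proof}

Suppose that $X=C(K)$ is a subspace of $Z$. By an {\it extension operator} we
mean a linear map $E:X^*\to Z^*$ with $\|E\|\le1$ and $(E\nu)|_X=\nu$ for all
$\nu$. Such operators exist. Indeed, $X^{**}$ is a space of continuous functions
on an extremally disconnected compact space, so it is $1$-injective
\cite{Lacey}. The inclusion of $X$ in $X^{**}$ therefore extends to a contraction
$J:Z\to X^{**}$, and we may put $(E\nu)(z)=(Jz)(\nu)$. The use of injectivity to
turn a small gap into an isomorphism is standard; see \cite{KO}.

\begin{Lem}\label{onto}
Let $X=C(K)$ and $Y=C(L)$ be subspaces of $Z$ with $\Lambda(X,Y)\le\eta<1/2$. For
any extension operator $E:X^*\to Z^*$, the map $A\nu=(E\nu)|_Y$ satisfies the
hypotheses of Lemma \ref{atoms} with $r=1-\eta$.
\end{Lem}

\begin{proof}
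By \eqref{gap} we have $(1-\eta)\|\nu\|\le\|A\nu\|\le\|\nu\|$, so $A$ has closed
range. Let $\mu\in Y^*$ have norm one, extend it to $z^*\in B_{Z^*}$, and put
$\nu=z^*|_X$. The functional $z^*-E\nu$ has norm at most $2$ and vanishes on $X$.
By \eqref{gap}, its restriction $\mu-A\nu$ to $Y$ has norm at most $2\eta<1$.
Riesz's lemma shows that $A$ is onto.
\end{proof}

\begin{Thm}\label{main}
If $K$ and $L$ are compact and $\dK(C(K),C(L))<1/2$, then $K$ and $L$ are
homeomorphic. There are non-homeomorphic compact spaces for which the distance is
exactly $1/2$.
\end{Thm}

\begin{proof}
Realize $X=C(K)$ and $Y=C(L)$ as subspaces of a Banach space $Z$ with
$\Lambda(X,Y)\le\eta<1/2$. Fix an extension operator $E$. Lemmas \ref{atoms} and
\ref{onto} give a bijection $\phi:K\to L$ such that $(E\delta_t)|_Y$ has an atom
of modulus at least $1-\eta$ at $\phi(t)$. It suffices to prove that $\phi$ is
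continuous.

For $t\in K$ consider the convex set
$$H(t)=\{z^*\in B_{Z^*}:\ z^*|_X=\delta_t\}.$$
If $z^*\in H(t)$, then
$$\widetilde E\nu=E\big(\nu-\nu(\{t\})\delta_t\big)+\nu(\{t\})z^*$$
defines another extension operator, and $\widetilde E\delta_t=z^*$. By the same
two lemmas, $z^*|_Y$ has an atom of modulus at least $1-\eta$. Since
$1-\eta>1/2$, this atom is unique; let $p(z^*)\in L$ be its position. If
$p(z_1^*)\ne p(z_2^*)$, then comparing the masses at $p(z_1^*)$ gives
$\|z_1^*-z_2^*\|\ge1-2\eta$. Thus $p$ is locally constant on $H(t)$ for the norm
topology. As $H(t)$ is convex and contains $E\delta_t$, we conclude that
\begin{equation}\label{all}
p(z^*)=\phi(t)\qquad z^*\in H(t).
\end{equation}

Now let $t_\alpha\to t$ and suppose that $\phi(t_\alpha)\to s$. Write
$$(E\delta_{t_\alpha})|_Y=c_\alpha\delta_{\phi(t_\alpha)}+\rho_\alpha,
\qquad |c_\alpha|\le1,\quad\|\rho_\alpha\|\le\eta .$$
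After passing to a subnet we may assume that $c_\alpha\to c$, and that
$E\delta_{t_\alpha}\to z^*$ and $\rho_\alpha\to\rho$ in the weak$^*$ topologies.
Then $z^*\in H(t)$, and $z^*|_Y=c\delta_s+\rho$ with $\|\rho\|\le\eta$. Every atom
of this measure outside $\{s\}$ has modulus at most $\eta<1-\eta$. By \eqref{all},
$s=\phi(t)$. Since $L$ is compact, $\phi$ is continuous.

For the last assertion, Cohen \cite{Cohen75} constructed non-homeomorphic compact
spaces $K,L$ and an isomorphism of distortion $2$ from $C(K)$ onto $C(L)$.
Complexification does not change the norm of an operator between real spaces of
continuous functions, so the example serves for both scalar fields. Lemma
\ref{BM} gives $\dK(C(K),C(L))\le1/2$, and the first part gives equality.
\end{proof}

\noindent{\it Remark.} If $\dBM(C(K),C(L))<2$, then $\dK(C(K),C(L))<1/2$ by
Lemma \ref{BM}. So the Amir--Cambern theorem for compact spaces is a special case
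of Theorem \ref{main}.

\section{The Gromov--Hausdorff distance}

In this section $K$ and $L$ are locally compact, $X=C_0(K)$ and $Y=C_0(L)$. A
{\it $\delta$-correspondence} is a set $\mathcal R\subset B_X\times B_Y$ which
projects onto both balls and satisfies
$$\big|\,\|x-x'\|-\|y-y'\|\,\big|\le\delta\qquad(x,y),(x',y')\in\mathcal R .$$
Recall that $2\dGH(X,Y)$ is the infimum of those $\delta$ for which a
$\delta$-correspondence exists. As in \cite{Jarosz,DK,Gorak,GP}, we shall locate
the image of a point by following functions which peak there.

Let $\widehat K=K\times\{-1,1\}$. For $\tau=(t,\varepsilon)\in\widehat K$ we write
$-\tau=(t,-\varepsilon)$ and $x(\tau)=\varepsilon x(t)$, and we use the same
notation for $L$. Fix a $\delta$-correspondence $\mathcal R$ with $\delta<1/2$.
We say that $\sigma\in\widehat L$ is {\it controlled by} $\tau\in\widehat K$ if
$$y(\sigma)\le2\delta+\max(x(\tau),0)\qquad(x,y)\in\mathcal R .$$

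\begin{Lem}\label{control}
Let $\tau\in\widehat K$ and let $(p,q)\in\mathcal R$ satisfy $p(\tau)=1$. Then
there is a point $\sigma$ controlled by $\tau$ such that $q(\sigma)\ge1-\delta$.
\end{Lem}

\begin{proof}
Let $\tau=(t,\varepsilon)$. For each neighborhood $U$ of $t$ choose $e_U\in X$
vanishing outside $U$, with $0\le\varepsilon e_U\le1$ and $e_U(\tau)=1$. For
$x\in B_X$ we have $\|x+e_U\|\le\max(1,1+\sup_U\varepsilon x)$, and so
\begin{equation}\label{bump}
\limsup_U\|x+e_U\|\le1+\max(x(\tau),0).
\end{equation}
Choose $f_U$ with $(-e_U,f_U)\in\mathcal R$. As $\|p+e_U\|=2$, there is
$\sigma_U\in\widehat L$ with $q(\sigma_U)-f_U(\sigma_U)\ge2-\delta$. Hence
$q(\sigma_U)\ge1-\delta$ and $f_U(\sigma_U)\le-1+\delta$. The set
$\{q\ge1-\delta\}\subset\widehat L$ is compact, so it contains a cluster point
$\sigma$ of the net $(\sigma_U)$. For $(x,y)\in\mathcal R$,
$$y(\sigma_U)\le f_U(\sigma_U)+\|x+e_U\|+\delta\le2\delta-1+\|x+e_U\| .$$
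By \eqref{bump}, $\sigma$ is controlled by $\tau$.
\end{proof}

\begin{Lem}\label{unique}
Every $\tau\in\widehat K$ controls exactly one point $\phi(\tau)$. The map
$\phi:\widehat K\to\widehat L$ is continuous, $\phi(-\tau)=-\phi(\tau)$, and
\begin{equation}\label{peak}
y(\phi(\tau))\ge1-\delta\qquad\text{whenever }(x,y)\in\mathcal R
\text{ and }x(\tau)=1 .
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{control}, each of $\tau$ and $-\tau$ controls some point. Suppose
that $\tau$ controls $\sigma$ and that $-\tau$ controls $\sigma'$. If
$\sigma'\ne-\sigma$, there is $y\in B_Y$ with $y(\sigma)=y(\sigma')=1$. Choose $x$
with $(x,y)\in\mathcal R$. One of $x(\tau)$ and $x(-\tau)$ is non-positive, and
this gives $1\le2\delta$, a contradiction. Thus $\sigma'=-\sigma$, which proves
both uniqueness and the identity $\phi(-\tau)=-\phi(\tau)$. Now \eqref{peak}
follows from Lemma \ref{control}.

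The graph of $\phi$ is closed, since control is a closed condition. Given $\tau$,
choose $(p,q)\in\mathcal R$ with $p=1$ on a neighborhood of $\tau$. By
\eqref{peak}, $\phi$ maps this neighborhood into the compact set
$\{q\ge1-\delta\}$. Therefore $\phi$ is continuous.
\end{proof}

\begin{Thm}\label{GH}
If $K$ and $L$ are locally compact and $\dGH(C_0(K),C_0(L))<1/4$, then $K$ and
$L$ are homeomorphic. Moreover, for each $\delta$-correspondence $\mathcal R$ with
$\delta<1/2$ there is a linear isometry $V$ of $C_0(L)$ onto $C_0(K)$ such that
$$\|Vy-x\|\le2\delta\qquad(x,y)\in\mathcal R .$$
\end{Thm}

\begin{proof}
Let $\phi$ be given by Lemma \ref{unique}, and let $\psi:\widehat L\to\widehat K$
be the map obtained by exchanging the roles of $K$ and $L$. Suppose that
$\psi(\phi(\tau))\ne\tau$, and put $\sigma=\phi(\tau)$. Then
$\psi(-\sigma)\ne-\tau$, so there is $(x,y)\in\mathcal R$ with
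$x(\tau)=x(\psi(-\sigma))=1$. By \eqref{peak}, $y(-\sigma)<0$. Since $-\sigma$
controls $\psi(-\sigma)$, we get $1=x(\psi(-\sigma))\le2\delta$, which is false.
Hence $\psi\circ\phi$ is the identity, and by symmetry so is $\phi\circ\psi$.

Thus $\phi$ is a homeomorphism which commutes with the change of sign. It induces
a homeomorphism of $K$ onto $L$, and $Vy(t)=y(\phi(t,1))$ defines a linear
isometry of $C_0(L)$ onto $C_0(K)$.

Finally, let $(x,y)\in\mathcal R$ and $\tau\in\widehat K$. With $e_U$ as above,
let $p$ be the truncation of $x+(1-x(\tau))e_U$ to $[-1,1]$. Then $p(\tau)=1$ and
$\|p-x\|\le1-x(\tau)$. If $(p,q)\in\mathcal R$, then by \eqref{peak}
$$y(\phi(\tau))\ge q(\phi(\tau))-\|p-x\|-\delta\ge x(\tau)-2\delta .$$
The same inequality for $-\tau$ completes the proof.
\end{proof}

\noindent{\it Remark.} Since $\dGH\le\dK$, Theorem \ref{main} shows that $1/4$
cannot be replaced by a number larger than $1/2$. We do not know the best
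constant.

\section{Distances to $c_0$}

A {\it net} in a Banach space is a subset which is $a$-separated and $b$-dense for
some $a,b>0$. We first pass from nets to continuous maps, in the usual way (see
for instance \cite{DL}).

\begin{Lem}\label{cont}
If $\dN(X,Y)<D$, then there are continuous maps $T:X\to Y$ and $S:Y\to X$ and a
constant $C\ge0$ such that, for all $x,x'\in X$ and $y,y'\in Y$,
\begin{equation}\label{coarse}
\begin{aligned}
\|Tx-Tx'\|&\le D\|x-x'\|+C, &\qquad \|STx-x\|&\le C,\\
\|Sy-Sy'\|&\le\|y-y'\|+C, &\qquad \|TSy-y\|&\le C .
\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
After rescaling one of the nets, we have a bijection $f$ between nets such that
$f$ is $D$-Lipschitz and $f^{-1}$ is $1$-Lipschitz. Choose $b$ so that, in each
space, the open balls of radius $b$ centered at the points of the net form a
cover. Let $(\varphi_p)$ be a locally finite partition of unity on $X$
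subordinate to this cover, and put $Tx=\sum_p\varphi_p(x)f(p)$. Then
$\|Tx-f(p)\|\le2bD$ whenever $\|x-p\|<b$. Define $S$ from $f^{-1}$ in the same
way. The triangle inequality gives \eqref{coarse}.
\end{proof}

The next lemma is a version of the Gorelik principle \cite{Gorelik,JLS,GKL00}.
For our purposes it is important that there is no multiplicative loss.

\begin{Lem}\label{gorelik}
Let $T$ and $S$ be continuous maps satisfying \eqref{coarse}, and let $P$ be a
finite rank projection on $X$ with $\|P\|\le1$ and $\|I-P\|\le1$. Let $m\in X$,
$R>2C$ and $Q=m+RB_{PX}$. For every $u\in Y$ with $\|u\|\le R-2C$ there are
$a\in Q$ and $w\in\ker P$ such that
$$\|w\|\le R\qquad\text{and}\qquad\|T(m+w)-Ta-u\|\le C .$$
\end{Lem}

\begin{proof}
Put $z(a)=S(Ta+u)$. By \eqref{coarse}, $\|z(a)-a\|\le\|u\|+2C\le R$. Hence
$a\mapsto m+P(a-z(a))$ maps $Q$ continuously into itself, and by Brouwer's theorem
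it has a fixed point $a$. Let $w=z(a)-m$. Then $w=(I-P)(z(a)-a)$, so $w\in\ker P$
and $\|w\|\le R$. Finally, $T(m+w)=TS(Ta+u)$ is within $C$ of $Ta+u$.
\end{proof}

Following Godefroy, Kalton and Lancien \cite{GKL00,GKL01}, we measure a functional
$\mu\in Y^*$ by the slope of $\mu\circ T$ at a given scale:
$$N_R(\mu)=\frac1R\sup\{\mu(Tx-Tx'):\ \|x-x'\|\le R\}.$$
Inserting midpoints shows that $N_{2R}\le N_R$. For $R>C$ we also have
\begin{equation}\label{equiv}
(1-3C/R)\|\mu\|\le N_R(\mu)\le(D+C/R)\|\mu\| .
\end{equation}
For the lower bound, take $x=Sy$ and $x'=S0$ with $\|y\|\le R-C$.

\begin{Lem}\label{gain}
Let $X=c_0(\Gamma)$, let $T$ and $S$ be as in Lemma \ref{cont}, and let $R>2C$. If
$\mu\in Y^*$ and $(\nu_\alpha)$ is a weak$^*$ null net in $Y^*$ with
$\|\nu_\alpha\|=\kappa$ for all $\alpha$, then
$$\liminf_\alpha N_R(\mu+\nu_\alpha)\ge2N_{2R}(\mu)-N_R(\mu)+(1-3C/R)\kappa .$$
\end{Lem}

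\begin{proof}
Let $\epsilon>0$. As $T$ is continuous, there are $x,x'$ supported in a finite set
$F\subset\Gamma$ such that $\|x-x'\|\le2R$ and
$\mu(Tx-Tx')\ge2RN_{2R}(\mu)-\epsilon$. Let $m=(x+x')/2$ and let $P$ be the
coordinate projection onto $F$. Choose $u_\alpha\in Y$ with
$\|u_\alpha\|\le R-2C$ and $\nu_\alpha(u_\alpha)\ge(R-2C)\kappa-\epsilon$. Let
$a_\alpha\in Q$ and $w_\alpha$ be given by Lemma \ref{gorelik}, and put
$z_\alpha=m+w_\alpha$.

Since $w_\alpha$ vanishes on $F$, the point $z_\alpha$ is within $R$ of both $x$
and $x'$. Therefore
$$\mu(Tz_\alpha-Tx')=\mu(Tx-Tx')-\mu(Tx-Tz_\alpha)
\ge2RN_{2R}(\mu)-RN_R(\mu)-\epsilon .$$
On the other hand,
$$\nu_\alpha(Tz_\alpha-Tx')\ge(R-3C)\kappa-\epsilon+\nu_\alpha(Ta_\alpha-Tx') .$$
The last term tends to zero, because $T(Q)$ is compact. Add the two inequalities,
divide by $R$, and let $\epsilon\to0$.
\end{proof}

\begin{Thm}\label{c0}
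Let $L$ be locally compact with $L^{(n)}\ne\emptyset$. Then for any set $\Gamma$,
$$\dN(c_0(\Gamma),C_0(L))\ge2n+1\qquad\text{and}\qquad
\dK(c_0(\Gamma),C_0(L))\ge\frac{2n}{2n+1}.$$
\end{Thm}

\begin{proof}
Put $X=c_0(\Gamma)$ and $Y=C_0(L)$. Suppose first that $\dN(X,Y)<D$, and take $T$
and $S$ from Lemma \ref{cont}. For $0\le j\le n$ let
$$b_j(R)=\sup\{N_R(\delta_s):\ s\in L^{(j)}\}.$$
The sequence $(b_j(2^k))_{k\ge1}$ is non-increasing; call its limit $\beta_j$. By
\eqref{equiv}, $\beta_n\ge1$ and $\beta_0\le D$. If $j<n$ and $s\in L^{(j+1)}$,
there is a net $(s_\alpha)$ in $L^{(j)}\setminus\{s\}$ converging to $s$. Apply
Lemma \ref{gain} with $\mu=\delta_s$ and $\nu_\alpha=\delta_{s_\alpha}-\delta_s$,
and take the supremum over $s$. This gives
$$b_j(R)\ge2b_{j+1}(2R)-b_{j+1}(R)+2(1-3C/R)\qquad R>2C .$$
Hence $\beta_j\ge\beta_{j+1}+2$, and so $D\ge2n+1$.

Now suppose that $X,Y\subset Z$ and $\Lambda(X,Y)\le\eta$. We show by induction on
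$j$ that for each $s\in L^{(j)}$ there is $z^*\in B_{Z^*}$ with
\begin{equation}\label{ind}
z^*|_Y=\delta_s\qquad\text{and}\qquad\|z^*|_X\|\le1-2j(1-\eta).
\end{equation}
For $j=0$ this is the Hahn--Banach theorem. Let $s\in L^{(j+1)}$, take
$(s_\alpha)$ as above, and choose $z_\alpha^*$ satisfying \eqref{ind} for
$s_\alpha$ and $j$. We may assume that $z_\alpha^*\to z^*$ weak$^*$, and then
$z^*|_Y=\delta_s$. By \eqref{gap}, $\|(z_\alpha^*-z^*)|_X\|\ge2-2\eta$. Since
$X^*=\ell_1(\Gamma)$ and the restrictions converge coordinatewise,
$$\|z^*|_X\|=\lim_\alpha\big(\|z_\alpha^*|_X\|-\|(z_\alpha^*-z^*)|_X\|\big)
\le1-2(j+1)(1-\eta).$$
This completes the induction. By \eqref{gap}, any $z^*$ as in \eqref{ind} also
satisfies $\|z^*|_X\|\ge1-\eta$. Taking $j=n$, we obtain $(2n+1)(1-\eta)\le1$.
\end{proof}

\begin{Cor}\label{exact}
Let $K$ be an infinite compact metric space. If $K^{(n)}\ne\emptyset$ and
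$K^{(n+1)}=\emptyset$, then
$$\dN(c_0,C(K))=\dL(c_0,C(K))=2n+1,\qquad\dK(c_0,C(K))=\frac{2n}{2n+1}.$$
If there is no such $n$, the first two distances are infinite and the third is $1$.
\end{Cor}

\begin{proof}
In the first case $K$ is homeomorphic to $[1,\omega^nk]$, where $k=|K^{(n)}|$
\cite{MS}, and $\dBM(c_0,C([1,\omega^nk]))=2n+1$ by \cite{CG}. Combine this with
Lemma \ref{BM} and Theorem \ref{c0}. In the second case Theorem \ref{c0} applies
for every $n$, and the Kadets distance never exceeds $1$.
\end{proof}

\noindent{\it Remark.} Kalton and Lancien \cite{KL} proved that every separable
metric space embeds into $c_0$ with distortion $2$. So no lower bound above $2$
in Corollary \ref{exact} can come from an obstruction to embedding $C(K)$ into
$c_0$. Surjectivity enters our proof through Lemma \ref{gorelik}.

\section{Compacta with finitely many limit points}

We shall use the following theorem of Lindenstrauss and Preiss \cite{LP}: if $K$
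is a countable compact space, every Lipschitz map from $C(K)$ into a
finite-dimensional space has a point of Fr\'echet differentiability.

\begin{Prop}\label{more}
Let $K$ and $L$ be compact metric spaces such that $K'$ is finite and
$|L'|>|K'|$. Then $\dL(C(K),C(L))\ge3$ and $\dK(C(K),C(L))\ge2/3$.
\end{Prop}

\begin{proof}
Put $X=C(K)$, $Y=C(L)$ and $k=|K'|$. The space $K$ is countable, so
$X^*=\ell_1(K)$. Choose distinct points $s_0,\dots,s_k\in L'$ and sequences
$s_{i,n}\to s_i$ such that, for each $n$, the $2k+2$ points $s_i,s_{i,n}$ are
distinct. Given scalars with $\sum_i|a_i|=1$, write
$$\mu=\sum_{i=0}^ka_i\delta_{s_i},\qquad\mu_n=\sum_{i=0}^ka_i\delta_{s_{i,n}} .$$
Then $\|\mu\|=\|\mu_n\|=1$, $\|\mu_n-\mu\|=2$, and $\mu_n\to\mu$ weak$^*$.

Let $T:X\to Y$ be a bijection such that
$\|x-x'\|\le\|Tx-Tx'\|\le D\|x-x'\|$. Choose a point $x_0$ at which
$x\mapsto(Tx(s_i))_{i=0}^k$ is Fr\'echet differentiable. As $|K'|=k$, we can
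choose the $a_i$ so that the derivative $\lambda\in\ell_1(K)$ of $\mu\circ T$ at
$x_0$ vanishes on $K'$. If $y\in B_Y$ satisfies $\mu(y)=1$, then
$T^{-1}(Tx_0+Ry)$ is within $R$ of $x_0$, and $\mu\circ T$ increases by $R$
between these two points. Letting $R\to0$, we see that $\|\lambda\|\ge1$.

Fix $\epsilon>0$. Choose a finite set $F$ of isolated points with
$|\lambda|(K\setminus F)<\epsilon$, and choose $R>0$ so that
$$|\mu(T(x_0+v)-Tx_0)-\lambda(v)|\le\epsilon R\qquad\|v\|\le R .$$
Let $P$ be multiplication by the indicator function of $F$. Let $h\in X$ be equal
to the sign of $\lambda$ on $F$ and to zero elsewhere. Choose $u_n\in Y$ with
$\|u_n\|\le R$ and $(\mu_n-\mu)(u_n)=2R$. We apply Lemma \ref{gorelik} with
$S=T^{-1}$, $C=0$ and $m=x_0+Rh$. It gives points $z_n=x_0+Rh+w_n$, where
$w_n\in\ker P$ and $\|w_n\|\le R$, such that $Tz_n-u_n$ stays in a compact set.
Then $\|z_n-x_0\|\le R$, and
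$$\mu(Tz_n-Tx_0)\ge(1-3\epsilon)R,\qquad\lim_n(\mu_n-\mu)(Tz_n-Tx_0)=2R .$$
Since $\mu_n(Tz_n-Tx_0)\le DR$, we obtain $D\ge3-3\epsilon$. This proves the first
inequality.

For the second, let $X$ and $Y$ be subspaces of a Banach space $Z$, which we may
take to be separable, with $\Lambda(X,Y)\le\eta$. Extend $\delta_{s_{i,n}}$ to
$z_{i,n}^*\in B_{Z^*}$, and pass to a subsequence so that $z_{i,n}^*\to z_i^*$
weak$^*$ for each $i$. This time choose the $a_i$ so that
$\nu=\sum_ia_iz_i^*|_X$ vanishes on $K'$, and put $\nu_n=\sum_ia_iz_{i,n}^*|_X$.
By \eqref{gap}, $\|\nu\|\ge1-\eta$ and $\|\nu_n-\nu\|\ge2-2\eta$. The measure
$\nu$ is carried by the isolated points, and $\nu_n\to\nu$ at each of them. Hence
$\|\nu_n\|-\|\nu_n-\nu\|\to\|\nu\|$. As $\|\nu_n\|\le1$, we conclude that
$3(1-\eta)\le1$.
\end{proof}

\begin{Thm}\label{gordon}
Let $K$ and $L$ be infinite compact metric spaces, and suppose that $K'$ is
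finite. If $\dL(C(K),C(L))<3$ or $\dK(C(K),C(L))<2/3$, then $K$ and $L$ are
homeomorphic. Neither constant can be increased.
\end{Thm}

\begin{proof}
Proposition \ref{more} gives $|L'|\le|K'|$. Then $L'$ is finite, and the same
proposition gives $|K'|\le|L'|$. So both spaces are homeomorphic to $[1,\omega k]$
with $k=|K'|$. Gordon \cite{Gordon} showed that
$\dBM(C([1,\omega]),C([1,\omega2]))=3$. Together with Lemma \ref{BM}, this proves
that both constants are optimal.
\end{proof}

\noindent{\it Remark.} We do not know whether Theorem \ref{gordon} holds for all
countable compacta, or whether $\dL$ can be replaced by $\dN$ in its statement.

\begin{thebibliography}{99}

\bibitem{Amir} D. Amir, {\it On isomorphisms of continuous function spaces},
Israel J. Math. {\bf 3} (1965), 205--210.

\bibitem{Cambern67} M. Cambern, {\it On isomorphisms with small bound}, Proc.
Amer. Math. Soc. {\bf 18} (1967), 1062--1066.

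\bibitem{Camb68dummy}\end{thebibliography}

\end{document}
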